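\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbf{E}}
\def\D{\mathcal{D}}
\def\Y{\mathcal{Y}}
\def\HS{\mathrm{HS}}
\def\HL{\mathrm{HL}}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}

\begin{document}
\title[Harmonic oscillators with non-uniform charges]{Superdiffusion of energy for harmonic oscillators with non-uniform charges in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite harmonic chain in a magnetic field, with a conservative noise of fixed strength and stationary ergodic charges. If the mean charge is non-zero and the total charge of an interval has bounded variance, we prove that the empirical energy converges, in a single space-time scaling limit, to a solution of the $5/6$-fractional diffusion equation. The coefficient is explicit and depends on the charges only through their mean. No unbounded growth of the variance can be allowed in this statement. For charges generated by a Doeblin Markov chain, which include periodic and independent charges, we determine the limit in all cases: it is a $5/6$-fractional, a $3/4$-fractional or an ordinary diffusion.
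\end{abstract}

\maketitle

\section{Introduction}

One-dimensional systems with several conserved quantities often violate Fourier's law. Their energy is then expected to follow the equation
\begin{equation}\label{frac}
\partial_t u=-D(-\Delta)^{\alpha/2}u
\end{equation}
with $\alpha<2$, and for anharmonic chains fluctuating hydrodynamics \cite{S} predicts $\alpha=3/2$ or $\alpha=5/3$. Rigorous results concern mainly the harmonic chain with a conservative noise \cite{BBO}, for which $\alpha=3/2$. This was first shown in two steps, a weak noise limit to a phonon Boltzmann equation \cite{BOS} followed by a rescaling of that equation \cite{KJO}. A direct limit was obtained later in \cite{JKO}, and in \cite{BGJ} for a related model.

Saito, Sasada and Suda \cite{SSS} found the other exponent in a chain of equally charged oscillators in a magnetic field. By the two-step procedure they derived \eqref{frac} with $\alpha=5/3$. Cane \cite{C} described, at the level of the Boltzmann equation, the transition between the two exponents as the field vanishes.

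These results use translation invariance, and the arrangement of the charges is known to matter. Saito and Sasada \cite{SS} showed that the Green--Kubo integral grows like $t^{1/4}$ for uniform charges and like $t^{1/2}$ for alternating charges (the latter for noise strength $\gamma\le1$). In the chain without noise, independent random charges localize the normal modes \cite{CBDB}. For disordered harmonic chains with noise, diffusive equilibrium fluctuations are known in the case of random masses and a noise that destroys momentum \cite{ES}. We know of no earlier hydrodynamic limit for non-uniform charges.

Our aim is to find out which arrangements of charges produce the $5/6$-superdiffusion. The noise has fixed strength, there is only one scaling limit, and the convergence is a law of large numbers. Let $\bar B$ be the mean charge and $V_n$ the variance of the total charge of $n$ consecutive oscillators. Theorem \ref{T1} derives \eqref{frac} with
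\[
\alpha=\tfrac53,\qquad D=\tfrac13|\bar B|^{-1/3}\gamma^{-2/3}
\]
for all bounded stationary ergodic charges with $\bar B\ne0$ and $\sup_nV_n<\infty$. For constant charges this is the one-step form of the limit in \cite{SSS}. Theorem \ref{T2} shows that the statement becomes false if $V_n$ is allowed to diverge, however slowly. Theorem \ref{T3} classifies Markovian charges: $\alpha=2$ if $V_n$ is unbounded, and otherwise $\alpha=5/3$ or $3/2$ according as $\bar B\neq0$ or $\bar B=0$.

The exponents can be understood heuristically. A wave of small frequency $\omega$ is absorbed by the noise over a length $|\omega|^{-3/2}$ if $\bar B\ne0$, and over a length $|\omega|^{-2}$ if $\bar B=0$. An absorption length $|\omega|^{-p}$ leads to $\alpha=1+1/p$. When $\bar B\neq0$ and $V_n$ is bounded, most waves are absorbed before they are reflected by the charges. When $V_n$ grows linearly, they are localized within a length $O(|\omega|^{-1})$, and long flights disappear.

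Since there are no phonons of definite wave number, we do not use the Wigner distribution. The noise on each bond has rank one, and this lets us reduce the problem to a random walk among symmetric long-range conductances (Theorem \ref{T4}). The picture behind the reduction is the jump representation of Lindblad equations; see \cite{WFR} for L\'evy walks in such models. The conductances are frequency integrals of transmission coefficients, which we estimate with tools from the theory of one-dimensional random operators. For Theorem \ref{T1} we combine an inequality of the type found by Kotani \cite{K} and Deift and Simon \cite{DS} with a sum rule in the spirit of Deift and Killip \cite{DK}. The case $\alpha=2$ uses Furstenberg's argument \cite{F} in the form of a spectral gap, as in \cite{SVW}, and the corrector method of \cite{KV}. The case $\alpha=3/2$ uses the diffusion approximation and the decorrelation of frequencies familiar from waves in layered media \cite{FGPS}.

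Sections 2 and 3 fix the notation and the model, and Section 4 states the results. The random walk is introduced in Section 5 and its jump rates are studied in Section 6. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 7, 8 and 9.

\section{Notations}

For $f:\Z\to\C$ let $\nabla f_x=f_{x+1}-f_x$, $\nabla^*f_x=f_{x-1}-f_x$ and $\Delta=-\nabla^*\nabla$. For a function $f$ on $\R$ let $f_N(x)=f(x/N)$. On $\R$ the operator $(-\Delta)^{\alpha/2}$ has symbol $|p|^\alpha$. Scalar products are antilinear in the first argument, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. The positive constants $C$ and $c_0$ may change from line to line.

We call an analytic function $H$ on $\{\Re z>0\}$ \emph{positive} if $\Re H>0$. Such a function has finite non-zero boundary values $H(i\omega)$ for almost every $\omega$, and
\begin{equation}\label{poisson}
\frac1\pi\int_\R\frac{t\,\Re H(i\omega)}{t^2+(\omega-\omega')^2}\,d\omega\le\Re H(t+i\omega'),\qquad t>0 .
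\end{equation}

\section{The dynamics}

\subsection{The charges}
Let $B_x\in\R$ be the charge of the oscillator $x$ multiplied by the strength of the field. Throughout the paper $B=(B_x)_{x\in\Z}$ is stationary, ergodic and bounded by a constant. We write $\E$ for the expectation over $B$ and $\tau_x$ for the shifts, and we set
\[
\bar B=\E B_0,\qquad V_n=\operatorname{Var}(B_1+\dots+B_n).
\]
If $\sup_nV_n<\infty$, the affine isometry $\phi\mapsto\phi\circ\tau_{-1}+B_0-\bar B$ of the space of centered $L^2$ variables has a bounded orbit, and hence a fixed point. So there is a stationary sequence $\phi_x$ with
\begin{equation}\label{cob}
B_x-\bar B=\phi_x-\phi_{x-1},\qquad \E\phi_0=0,\qquad\E\phi_0^2<\infty .
\end{equation}

We call the charges \emph{Markovian} if $B_x=b(\sigma_x)$, where $b$ is bounded and $(\sigma_x)$ is a stationary Markov chain on a standard Borel space whose kernel $\Pi$ and one-site law $\mu$ satisfy
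\begin{equation}\label{doeblin}
\frac1{n_0}\sum_{j=1}^{n_0}\Pi^j(\sigma,\cdot)\ge c_0\,\mu\quad\text{for some $n_0$ and all $\sigma$.}
\end{equation}
This covers i.i.d.\ sequences, all irreducible finite chains, and periodic sequences with a uniform random shift.

Under \eqref{doeblin}, for every bounded $F$ with $\mu(F)=0$ there is a bounded $\hat F$ with $\hat F-\Pi\hat F=F$. For $F=b-\bar B$ this gives
\[
B_x-\bar B=\big[\hat F(\sigma_x)-\Pi\hat F(\sigma_{x-1})\big]+\Pi\hat F(\sigma_{x-1})-\Pi\hat F(\sigma_x),
\]
and the bracket is a martingale difference. If it vanishes, then \eqref{cob} holds with a bounded function $\phi_x=\phi(\sigma_x)$. Otherwise $V_n$ grows linearly and $B_1+\dots+B_n$ satisfies a non-degenerate central limit theorem.

\subsection{The evolution}
We identify the plane of motion with $\C$. Let $v_x$ be the velocity of the oscillator $x$, let $r_x$ be the difference between the displacements of $x+1$ and $x$, and let $\mathcal E_x=\frac12(|r_x|^2+|v_x|^2)$ be the energy. For a fixed $\gamma>0$ and independent real Wiener processes $w_x$,
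\begin{align*}
dr_x&=\nabla v_x\,dt,\\
dv_x&=(r_x-r_{x-1}-iB_xv_x+\gamma\Delta v_x)\,dt+i\sqrt\gamma\,(\nabla v_x\,dw_x-\nabla v_{x-1}\,dw_{x-1}).
\end{align*}
For constant $B$ this is the dynamics of \cite[Section 3.3]{SSS} with $\epsilon=1$.

On $\mathcal H=\ell^2(\Z)\oplus\ell^2(\Z)$ put $X=(r,v)$, $e_x=(0,\delta_{x+1}-\delta_x)$, $Q_x=\langle e_x,\cdot\rangle e_x$ and
\[
K(r,v)=(\nabla v,\,-\nabla^*r-iBv-\gamma\nabla^*\nabla v).
\]
Then
\begin{equation}\label{sde}
dX=KX\,dt-i\sqrt\gamma\sum_xQ_xX\,dw_x,\qquad K+K^*=-2\gamma\sum_xQ_x .
\end{equation}
This linear equation has bounded coefficients, so it has a unique solution in $\mathcal H$. Since $Q_x^2=2Q_x$, It\^o's formula shows that scalar products of solutions are conserved. Hence $X(t)=\mathsf U_tX(0)$, where $\mathsf U_t$ is a random linear isometry that depends only on $B$ and the noise.

\subsection{Initial distributions}
The initial configuration depends on the scaling parameter $N$. It may depend on $B$, and the noise is independent of both. Let $\mathbb E$ be the total expectation. We assume
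\begin{equation}\label{init1}
\mathbb E\|X(0)\|^2\le CN,\qquad \mathbb E\big[|\langle\xi,X(0)\rangle|^4\,\big|\,B\big]\le C\|\xi\|^4\quad(\xi\in\mathcal H),
\end{equation}
and that for some $u_0\in L^1(\R)$ and all $f\in C_c(\R)$
\begin{equation}\label{init2}
\frac1N\sum_xf_N(x)\mathcal E_x(0)\longrightarrow\int fu_0\,dy\quad\text{in probability.}
\end{equation}
The local Gibbs states are an example: $r_x$ and $v_x$ are independent centered complex Gaussians of variance $u_0(x/N)$, where $0\le u_0\in C_c(\R)$. A different fourth moment condition was used in \cite{KOS} to prove a law of large numbers for the pinned chain with velocity flips.

\section{Main results}

We say that $\HL(\alpha,D)$ holds if, for all initial distributions satisfying \eqref{init1} and \eqref{init2}, all $f\in C_c^\infty(\R)$ and all $t_0>0$,
\[
\lim_{N\to\infty}\ \sup_{t\le t_0}\ \mathbb E\Big|\frac1N\sum_xf_N(x)\mathcal E_x(N^\alpha t)-\int f(y)u(t,y)\,dy\Big|=0,
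\]
where $u$ is the solution of \eqref{frac} with initial value $u_0$.

\subsection{The $5/6$-fractional diffusion equation}

\begin{theorem}\label{T1}
If $\bar B\ne0$ and $\sup_nV_n<\infty$, then $\HL(5/3,D)$ holds with
\[
D=\tfrac13\,|\bar B|^{-1/3}\gamma^{-2/3}.
\]
\end{theorem}

\begin{remark}
No mixing is assumed, and the charges may take both signs. The theorem applies to every periodic pattern with non-zero mean, to Fibonacci and other Sturmian patterns with non-zero mean, and to $B_x=\bar B+\phi_x-\phi_{x-1}$ with bounded i.i.d.\ $\phi_x$.
\end{remark}

The condition on the growth of $V_n$ is optimal.

\begin{theorem}\label{T2}
Let $\bar B\ne0$ and let $0<a_n\uparrow\infty$. There are bounded stationary ergodic charges with mean $\bar B$ and $V_n\le a_n$ for all $n$, such that $\HL(5/3,0)$ holds along a sequence $N_j\to\infty$. That is, along this sequence the energy profile does not move on the time scale $N^{5/3}$.
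\end{theorem}

\subsection{Classification of Markovian charges}

\begin{theorem}\label{T3}
Suppose that the charges are Markovian.
\begin{enumerate}
\item[(i)] If $\sup_nV_n=\infty$, then $\HL(2,D)$ holds for some $D\in(0,\infty)$.
\item[(ii)] If $\sup_nV_n<\infty$ and $\bar B\ne0$, then $\HL(5/3,D)$ holds with $D$ as in Theorem \ref{T1}.
\item[(iii)] If $\sup_nV_n<\infty$ and $\bar B=0$, then $\HL(3/2,D)$ holds for some $D\in(0,\infty)$. For periodic charges,
\[
D=\frac{(1+\mathsf v)^{1/4}}{\sqrt{8\gamma(1+2\mathsf v)}},\qquad\mathsf v=\E\phi_0^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
All non-constant i.i.d.\ charges fall under (i). The alternating charges $\pm b$ fall under (iii) with $\mathsf v=b^2/4$, for every $\gamma>0$.
\end{remark}

\begin{remark}
The convergence is in mean over the charges; we do not prove almost sure convergence. We do not classify non-Markovian charges outside the scope of Theorem \ref{T1}, and our proofs use that the interaction is between nearest neighbors.
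\end{remark}

\section{Markov process associated to the dynamics}

For $\e\ge0$ define
\begin{gather*}
p_t(x,y)=\gamma|\langle e_y,e^{tK}e_x\rangle|^2,\qquad c_\e(x,y)=\int_0^\infty e^{-\e t}p_t(x,y)\,dt,\\
m_\e(x,y)=\frac12\int_0^\infty e^{-\e t}|(e^{tK}e_x)_y|^2dt,\qquad m_\e(x)=\sum_ym_\e(x,y),
\end{gather*}
where $|X_y|^2=|r_y|^2+|v_y|^2$. We omit the index when $\e=0$. One may think of $c(x,y)$ as the probability that energy emitted by the noise at the bond $x$ is next absorbed at the bond $y$, and of $m(x)$ as the mean time that this takes.

\begin{lemma}\label{Lkernel}
The kernel $p_t$ is symmetric and $c(x,x+1)\ge c_0$. Almost surely $e^{tK}$ and $e^{tK^*}$ tend to $0$ strongly, and
\begin{gather*}
\sum_yc_\e(x,y)=1-\e m_\e(x),\qquad\sum_y\int_0^\infty t\,p_t(x,y)\,dt=m(x),\\
\sum_xm(x,y)=\E m(0)=\frac1{2\gamma}.
\end{gather*}
\end{lemma}

\begin{proof}
The antiunitary map $\mathcal J(r,v)=(-\bar r,\bar v)$ fixes $e_x$ and satisfies $\mathcal JK\mathcal J=K^*$. This gives the symmetry. The lower bound holds because $\langle e_{x+1},e_x\rangle=-1$ and $\|K\|\le C$.

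By \eqref{sde}, $2\gamma\int_0^\infty\sum_x|\langle e_x,e^{tK^*}\xi\rangle|^2dt=\|\xi\|^2-\lim_t\|e^{tK^*}\xi\|^2$. Summing over the two basis vectors $\xi$ at the site $y$, we get $\sum_xm(x,y)\le1/(2\gamma)$, with equality if $e^{tK^*}\to0$. By stationarity $\E m(0)=\E\sum_xm(x,0)<\infty$. So almost surely $e^{tK}e_x\to0$ for all $x$.

The vectors on which $e^{tK}$ tends to $0$ form a closed $K$-invariant subspace. It contains all $(0,v)$, hence all $(\nabla v,0)$, and so it is $\mathcal H$. Conjugation by $\mathcal J$ gives $e^{tK^*}\to0$. The remaining identities follow from $\sum_yp_t(x,y)=-\frac12\frac d{dt}\|e^{tK}e_x\|^2$.
\end{proof}

The energy behaves like the random walk with jump rates $2\gamma c(x,y)$, in the following sense.

\begin{theorem}\label{T4}
\textup{(a)} If $\E\sum_yy^2c(0,y)<\infty$, then $\HL(2,D)$ holds for some $D\in(0,\infty)$.

\textup{(b)} Let $1<\alpha<2$ and suppose that
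\begin{equation}\label{A}
\E\sum_y\min(y^2,n^2)\,c(0,y)\le Cn^{2-\alpha},\qquad n\ge1.
\end{equation}
Suppose also that there are $c_*\ge0$ and integers $1\le\ell=\ell_N=o(N^{\alpha/2})$ such that, along a sequence $N\to\infty$, for all $0<s<t$ and both signs,
\begin{equation}\label{B}
\frac{N^\alpha}{\ell}\sum_{0\le x<\ell}\ \sum_{sN<\pm(y-x)\le tN}c(x,y)\longrightarrow c_*\int_s^t\frac{dy}{y^{1+\alpha}}\quad\text{in }L^1 .
\end{equation}
Then $\HL(\alpha,D)$ holds along this sequence, with
\[
D=\frac{2\pi\gamma c_*}{\Gamma(1+\alpha)\sin(\pi\alpha/2)} .
\]
\end{theorem}

\subsection{Homogenization of the random walk}
Let $\mathsf L=-D(-\Delta)^{\alpha/2}$, with $\alpha=2$ in case (a). In case (b), $\mathsf L$ is the generator with jump kernel $2\gamma c_*|y|^{-1-\alpha}$. Put
\[
\D_\e(f,h)=\frac12\sum_{x,y}c_\e(x,y)(f(y)-f(x))(h(y)-h(x)),\qquad\D=\D_0 .
\]
We call a sequence of random functions $h=h^N:\Z\to\R$ \emph{admissible} with constant $C_0$ if
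\[
|h|\le C_0,\qquad\E\sum_xh(x)^2\le C_0N,\qquad N^\alpha\E\D(h,h)\le C_0N .
\]
In that case $\E\sum|\nabla h|^2\le CN^{1-\alpha}$, because $c(x,x+1)\ge c_0$.

Let $G(B)$ be integrable and let $|f(y)|+|f'(y)|\le C(1+|y|)^{-2}$. For admissible $h$ we have
\begin{equation}\label{oneblock}
\E\Big|\sum_x\big(G(\tau_xB)-\E G\big)f_N(x)h(x)\Big|=o(N).
\end{equation}
Indeed, by ergodicity $G-\E G$ is an $L^1$ limit of functions $\chi\circ\tau_1-\chi$ with $\chi$ bounded. For these, summation by parts gives the bound $C\,\E\sum|\nabla(f_Nh)|\le CN^{1-\alpha/2}$.

\begin{lemma}\label{Lhom}
Assume the hypotheses of Theorem \ref{T4}\textup{(a)} or \textup{(b)}, with a suitable $D\in(0,\infty)$ in case \textup{(a)}. For $f\in C_c^\infty(\R)$ and $\delta\in(0,1)$ there are random functions $f^N$, supported in $N\operatorname{supp}f$, with $|f^N-f_N|\le C_\delta/N$ and the following properties. For large $N$ they are admissible with a constant independent of $\delta$, and for every admissible $h$
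\[
\limsup_N\frac1N\E\Big|2\gamma N^\alpha\D(f^N,h)+\sum_x(\mathsf Lf)_N(x)h(x)\Big|\le C\delta,
\]
where $C$ depends only on $f$ and on the constant of $h$.
\end{lemma}

\begin{proof}
\emph{Case} (b). Take $f^N=f_N$, which is admissible by \eqref{A}. Split $N^\alpha\D(f_N,h)$ according to the size of $|x-y|$. By \eqref{A} and the Schwarz inequality, the terms with $|x-y|\le sN$ contribute at most $CNs^{1-\alpha/2}$ in $L^1$. Those with $|x-y|>tN$ contribute at most $CNt^{-\alpha}$. The rest equals
\[
-\sum_xh(x)\,N^\alpha\!\!\sum_{sN<|y-x|\le tN}\!\!c(x,y)(f_N(y)-f_N(x)),
\]
where only $|x|\le CN$ contribute.

Cut this range into blocks of length $\ell$. In each block replace $h(x)$ by its value at the left end $x_0$, and $f_N(y)-f_N(x)$ by $f_N(x_0+y-x)-f_N(x_0)$. By \eqref{B}, the block average of the total rate is a constant plus $o(1)$ in $L^1$. Since $h$ is bounded, the error in $L^1$ is at most
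\[
C\ell\,\E\sum_{|x|\le CN}|\nabla h(x)|+o(N)\le C\ell N^{1-\alpha/2}+o(N)=o(N).
\]
Now approximate $y\mapsto f(x_0/N+y)-f(x_0/N)$ uniformly by step functions on a fixed grid, apply \eqref{B} in each block, and undo the replacement. We obtain $-(2\gamma)^{-1}\sum_x(\mathsf L^{s,t}f)_Nh+o(N)$, where $\mathsf L^{s,t}$ retains the jumps of size in $(s,t]$. Letting $s\to0$ and $t\to\infty$ proves the claim.

\emph{Case} (a). Consider functions $\Phi(B,y)$ with the norm $\|\Phi\|^2=\E\sum_yc(0,y)\Phi(B,y)^2$. Let $\Phi$ be the element of least norm in the closure of the set of functions
\[
\Phi_\chi=y+\chi(\tau_yB)-\chi(B),\qquad\chi\text{ bounded}.
\]
The kernel $\Phi_{x,y}=\Phi(\tau_xB,y-x)$ is antisymmetric. Minimality gives $\sum_yc(x,y)\Phi_{x,y}=0$, and it shows that $G=\sum_yc(0,y)\Phi_{0,y}\,y$ has mean $\|\Phi\|^2$. Put $D=\gamma\|\Phi\|^2$. This is positive, since $c(0,1)\ge c_0$ and $\E\Phi_\chi(B,1)=1$.

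Choose $\chi$ with $\|\Phi_\chi-\Phi\|\le\delta$, and let $f^N(x)=f_N(x)+N^{-1}\chi(\tau_xB)(f')_N(x)$. Taylor's formula and dominated convergence give
\[
f^N(y)-f^N(x)=\frac{(f')_N(x)+(f')_N(y)}{2N}\,\Phi_{x,y}+\mathrm{err}(x,y),
\]
with $\limsup_NN\,\E\sum_{x,y}c(x,y)\,\mathrm{err}(x,y)^2\le C\delta^2$. So $f^N$ is admissible, and by the Schwarz inequality the error contributes at most $C\delta N$ to $N^2\D(f^N,h)$. By the two properties of $\Phi_{x,y}$, the main term contributes
\[
-\frac N2\sum_xh(x)\sum_yc(x,y)\Phi_{x,y}\big((f')_N(y)-(f')_N(x)\big).
\]
By dominated convergence this is $-\frac12\sum_xh(x)(f'')_N(x)G(\tau_xB)+o(N)$ in $L^1$. We conclude by \eqref{oneblock}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
For a bounded self-adjoint operator $F$ on $\mathcal H$, let $\mathcal P_tF$ be the average of $\mathsf U_t^*F\mathsf U_t$ over the noise. This semigroup contracts the operator norm, and its generator is $\mathcal LF=K^*F+FK+\gamma\sum_xQ_xFQ_x$. For Hilbert--Schmidt $F$,
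\begin{equation}\label{diss}
2\operatorname{Tr}(F\mathcal LF)=-\gamma\sum_x\|[Q_x,F]\|_{\HS}^2 ,
\end{equation}
so it also contracts $\|\cdot\|_{\HS}$. We identify a function on $\Z$ with the operator that multiplies both $r$ and $v$ by it.

\emph{Step 1: the resolvent on the bonds.} Fix $f\in C_c^\infty(\R)$. Put $\tilde f=f-\mathsf Lf$, $\e=N^{-\alpha}$,
\[
F=\e(\e-\mathcal L)^{-1}\tilde f_N,\qquad a(x)=\tfrac12\langle e_x,Fe_x\rangle .
\]
The contraction properties give $|a|\le C$ and $\sum a^2\le CN$. Since $Q_xFQ_x=2a(x)Q_x$, we have $F=\Psi(\tilde f_N,a)$, where
\[
\Psi(f_1,f_2)=\int_0^\infty e^{-\e t}e^{tK^*}\Big(\e f_1+2\gamma\sum_yf_2(y)Q_y\Big)e^{tK}dt .
\]
Evaluate this identity at $e_x$, and write $M\tilde f_N(x)=\sum_ym_\e(x,y)\tilde f_N(y)$. By Lemma \ref{Lkernel} we obtain, for all $h\in\ell^2$,
\begin{equation}\label{weak}
\sum_xm_\e ah+\e^{-1}\D_\e(a,h)=\sum_xh\,M\tilde f_N .
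\end{equation}
The choice $h=a$ gives $\sum m_\e a^2+\e^{-1}\D_\e(a,a)\le CN$. Since $\D(a,a)\le\D_\e(a,a)+2\e\sum m_\e a^2$, the function $a$ is admissible.

Now take $h=a-f^N$, with $f^N$ from Lemma \ref{Lhom}. By \eqref{weak}, $\sum m_\e h^2$ is at most
\begin{align*}
&\sum h\,(M\tilde f_N-m_\e\tilde f_N)+\sum hm_\e(f_N-f^N)-\sum h\Big(m_\e-\frac1{2\gamma}\Big)(\mathsf Lf)_N\\
&\quad+\e^{-1}(\D-\D_\e)(f^N,h)-\frac1{2\gamma}\Big(2\gamma\e^{-1}\D(f^N,h)+\sum h(\mathsf Lf)_N\Big).
\end{align*}
We claim that the first four terms are $o(N)$ in $L^1$. For the second this is clear. For the third, use $m_\e(0)\to m(0)$ in $L^1$ and \eqref{oneblock}. For the first and the fourth, note that $m_\e(x,y)\le m(x,y)$ and $\e^{-1}(c-c_\e)\le\int_0^\infty tp_t\,dt$. The expectations of these two bounds are summable functions of $y-x$, and for any summable $q$
\begin{equation}\label{transl}
\sum_yq(y)\sum_x|\tilde f_N(x+y)-\tilde f_N(x)|=o(N).
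\end{equation}
The same holds for $f$ in place of $\tilde f$, and the claim follows. The last term is controlled by Lemma \ref{Lhom}. As $\delta$ is arbitrary,
\begin{equation}\label{aconv}
\E\sum_xm_\e(x)(a(x)-f_N(x))^2=o(N).
\end{equation}

\emph{Step 2: convergence of the semigroup.} The map $\Psi$ is positive, and $\Psi(1,1)=1$ by \eqref{sde}. So the Schwarz inequality gives $\Psi(f_1,f_2)^2\le\Psi(f_1^2,f_2^2)$. For a basis vector $\xi$ at the site $x$ we have
\[
(F-f_N)\xi=\Psi\big(\tilde f_N-f_N(x),\,a-f_N(x)\big)\xi .
\]
Summing over $\xi$ and using the symmetry $\mathcal J$, we get
\begin{align*}
\|F-f_N\|_{\HS}^2\le{}&2\sum_x(\tilde f_N^2+f_N^2)(x)\,o_\e(x)+8\gamma\sum_xm_\e(x)(a-f_N)^2(x)\\
&+8\gamma\sum_{x,y}m(y,x)(f_N(y)-f_N(x))^2 .
\end{align*}
Here $o_\e(x)=\e\int_0^\infty e^{-\e t}\sum_\xi\|e^{tK}\xi\|^2dt$, the sum being over the two basis vectors at $x$. Lemma \ref{Lkernel} gives $\E o_\e(0)\to0$. With \eqref{aconv} and \eqref{transl}, we find that $F-f_N\to0$ in the norm $(N^{-1}\E\|\cdot\|_{\HS}^2)^{1/2}$. Since $N^\alpha\mathcal LF=F-\tilde f_N$, also $N^\alpha\mathcal LF-(\mathsf Lf)_N\to0$ in this norm.

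We apply the Trotter--Kato theorem \cite[Theorem 1.6.1]{EK}. It states that contraction semigroups converge, locally uniformly in time, if every element of a core of the limit generator can be approximated in this way. The core is $C_c^\infty\subset L^2(\R)$. We map $L^2(\R)$ to functions on $\Z$ by cell averages, which for the smooth functions considered here differ negligibly from point values. The result is
\begin{equation}\label{HSconv}
\sup_{t\le t_0}\frac1N\E\big\|\mathcal P_{N^\alpha t}f_N-(e^{t\mathsf L}f)_N\big\|_{\HS}^2\longrightarrow0 .
\end{equation}

\emph{Step 3: the law of large numbers.} Let $t'=N^\alpha t$ and $F_s=\mathcal P_{t'-s}f_N$. The process $\langle X(s),F_sX(s)\rangle$ is a martingale on $[0,t']$, with bracket
\[
\gamma\int\sum_x|\langle X(s),[Q_x,F_s]X(s)\rangle|^2ds .
\]
The second bound in \eqref{init1} holds at all times, because $\langle\xi,X(s)\rangle=\langle\mathsf U_s^*\xi,X(0)\rangle$. The operator $i[Q_x,F_s]$ is self-adjoint and has rank at most two. So the expected bracket is at most $C\,\E\int\sum_x\|[Q_x,F_s]\|_{\HS}^2ds$. By \eqref{diss}, this is at most $C\|f_N\|_{\HS}^2\le CN$.

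By \eqref{init1}, the covariance operator $\Sigma$ of $X(0)$ given $B$ satisfies $\E\|\Sigma\|_{\HS}^2\le CN$. For a self-adjoint $A=A(B)$ we have $\mathbb E|\langle X(0),AX(0)\rangle|\le\E\|A\|_{\HS}\|\Sigma\|_{\HS}$. Together with \eqref{HSconv}, this gives, uniformly in $t\le t_0$,
\[
\mathbb E\Big|\sum_xf_N(x)\mathcal E_x(N^\alpha t)-\sum_x(e^{t\mathsf L}f)_N(x)\mathcal E_x(0)\Big|=o(N).
\]
By \eqref{init1}, the convergence \eqref{init2} holds in $L^1$, uniformly on compact subsets of $C_0(\R)$. The set $\{e^{t\mathsf L}f:t\le t_0\}$ is such a subset, and the theorem follows. \qed

\begin{remark}
For a local Gibbs state with smooth $u_0$, the covariance operator at time $t$ is $\mathcal J(\mathcal P_t(u_0)_N)\mathcal J$. So \eqref{HSconv} also says that the whole covariance stays close to that of a local Gibbs state. This corresponds to the equidistribution over wave numbers and phonon types in \cite[Theorem 2]{SSS}.
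\end{remark}

\section{Frequency representation of the jump rates}

\subsection{Transmission coefficients}
For $\Re z>0$ put $\eta=\gamma+1/z$, $\zeta=1/\eta$ and $R=(z+iB+\eta\nabla^*\nabla)^{-1}$. Solving $(z-K)X=e_y$ gives $\langle e_x,(z-K)^{-1}e_y\rangle=(\nabla R\nabla^*)(x,y)$. We write the equation $(z+iB+\eta\nabla^*\nabla)\psi=0$ as
\begin{equation}\label{ladder}
\psi_{x+1}=\psi_x-\zeta I_x,\qquad I_x=I_{x-1}-(z+iB_x)\psi_x .
\end{equation}
It has solutions $(\psi^\pm,I^\pm)$ that are square summable at $\pm\infty$, unique up to a factor. They are proportional to $R\delta_0$ on $\pm x\ge0$. Their Wronskian $W=\psi^-_xI^+_x-\psi^+_xI^-_x$ is constant, and $R(x,y)=\psi_x^-\psi_y^+/W$ for $x\le y$. Define
\begin{gather*}
Y_x^+=\frac{I_x^+}{\psi_x^+},\qquad Y_x^-=-\frac{I_{x-1}^-}{\psi_x^-},\qquad\Y_x=Y_x^++Y_x^-+z+iB_x=\frac1{R(x,x)},\\
P_x^\pm=|\psi_x^\pm|^2\Re Y_x^\pm,\qquad\lambda_x^\pm=\Re\zeta\,\frac{|Y_x^\pm|^2}{\Re Y_x^\pm}.
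\end{gather*}
Reflection of $\Z$ exchanges the signs $\pm$. From \eqref{ladder},
\begin{equation}\label{flux}
P_x^+-P_{x+1}^+=\Re\zeta\,|I_x^+|^2+\Re z\,|\psi_{x+1}^+|^2 .
\end{equation}
Hence the denominators above do not vanish, and $Y_x^\pm$ and $\Y_x$ are positive functions of $z$. For fixed $z$, \eqref{flux} also shows that $|Y^\pm_x|$ and $1/\Re Y_x^\pm$ are bounded by constants.

We pass to the boundary values at $z=i\omega$, for almost every $\omega$. There $\rho:=\Re\zeta=\gamma|\zeta|^2=\gamma\omega^2/(1+\gamma^2\omega^2)$, and
\[
P_x^+-P_{x+1}^+=\rho|I_x^+|^2=\lambda_x^+P_x^+,\qquad P_x^--P_{x-1}^-=\rho|I_{x-1}^-|^2=\lambda_x^-P_x^- .
\]
In particular $P_x^\pm>0$. Plancherel's theorem gives, for $x<y$,
\begin{equation}\label{planch}
c(x,y)=\frac1{2\pi\gamma}\int_\R g_\omega(x,y)\,d\omega,\qquad g_\omega(x,y)=\frac{\rho|I_x^-|^2\,\rho|I_y^+|^2}{|W|^2}.
\end{equation}
For $x\le y$ let $T(x,y)=P_x^-P_y^+/|W|^2$. This quantity decreases when the interval $[x,y]$ is enlarged, and
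\begin{gather}
T(x,x)=\frac{\Re Y_x^-\Re Y_x^+}{|\Y_x|^2}\le\frac14,\qquad T(x,y)=T(x,x)\prod_{x\le j<y}(1-\lambda_j^+),\label{Tprod}\\
g_\omega(x-1,y)=\lambda_x^-T(x,y)\lambda_y^+,\qquad\sum_{x'<x}\sum_{y'\ge y}g_\omega(x',y')\le T(x,y).\label{gT}
\end{gather}
By stationarity, the last inequality gives
\begin{equation}\label{mass}
\E\sum_{y>n}(y-n)g_\omega(0,y)\le\E T(0,n),\qquad n\ge0 .
\end{equation}

\subsection{The relevant frequencies}

\begin{lemma}\label{Lhigh}
Let $\beta=0$, or let $\beta=1/2$ and assume that $\bar B\ne0$ and $V_n=O(n)$. Then for $0<\omega_0\le1$
\[
\int_{|\omega|\ge\omega_0}\E\sum_{y>0}y^2g_\omega(0,y)\,d\omega\le C\omega_0^{\beta-1}.
\]
\end{lemma}

\begin{proof}
We have $2T(0,n)\le(|\psi_0^-I_n^+|^2+|I_{-1}^-\psi_n^+|^2)/|W|^2$. Take expectations, shift the second term by $-n$, and sum over $n\ge0$. With \eqref{mass} we obtain
\[
\E\sum_{y>0}y^2g_\omega(0,y)\le2\sum_{n\ge0}\E T(0,n)\le\frac1\rho\,\E\frac{\Re Y_0^++\Re Y_0^-}{|\Y_0|^2}=\frac{\E\Re R(0,0)}\rho .
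\]
By \eqref{poisson}, the integral of $\Re R(0,0)$ over all $\omega$ is at most $\pi$. Its integral over $|\omega|\le z$ is at most $2\pi z$ times its value at the real point $z$. After a dyadic decomposition, it therefore suffices to prove $\E|R(0,0)|\le Cz^\beta$ for real $z\in(0,1]$.

Let $v=R\delta_0$. Then $|v_0|^2\le2\|v\|\|\nabla v\|\le z\|v\|^2+\eta\|\nabla v\|^2=\Re v_0$. So $|v_0|\le1$, which settles the case $\beta=0$, and $\|\nabla v\|^2\le z|v_0|$.

For $\beta=1/2$ let $L=\lceil z^{-1/2}\rceil$, and test the equation for $v$ against $\chi_x=(1-|x|/L)_+$. Since $|v_x-v_0|\le L^{1/2}\|\nabla v\|$ for $|x|\le L$,
\[
|v_0|\Big|\sum_x\chi_xB_x\Big|\le1+C(L^{3/2}+\eta L^{-1/2})\|\nabla v\|\le1+Cz^{-1/4}|v_0|^{1/2}.
\]
If $|\sum\chi_xB_x|\ge|\bar B|L/2$, this forces $|v_0|\le Cz^{1/2}$. The sum has mean $\bar BL$ and variance $O(L)$, so the opposite event has probability $O(z^{1/2})$.
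\end{proof}

Put $\alpha=(3-\beta)/(2-\beta)$, so that $\alpha=3/2$ for $\beta=0$ and $\alpha=5/3$ for $\beta=1/2$. Use Lemma \ref{Lhigh} for $|\omega|\ge n^{1-\alpha}$, and the bound $\E\sum_{y>0}y\,g_\omega(0,y)\le1/4$ from \eqref{mass} for the other frequencies. This gives \eqref{A}.

To study \eqref{B}, we write $\omega=\theta N^{1-\alpha}$. The left side of \eqref{B} with the sign $+$ equals $(2\pi\gamma)^{-1}\int_\R\Xi_N(\theta)d\theta$, where
\[
\Xi_N(\theta)=\frac N\ell\sum_{0\le x<\ell}\ \sum_{sN<y-x\le tN}g_\omega(x,y).
\]
Lemma \ref{Lhigh} and \eqref{mass} give, for $A>1$ and large $N$,
\begin{equation}\label{window}
\E\,\Xi_N(\theta)\le\frac2s\,\E T(0,\lfloor sN/2\rfloor),\qquad\int_{|\theta|\notin[1/A,A]}\E\,\Xi_N(\theta)\,d\theta\le C_sA^{-1/2}.
\end{equation}
So it is enough to consider $\theta$ in compact intervals that do not contain $0$.

\subsection{Estimates away from the imaginary axis}
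In this subsection $\Re z>0$ and $|z|$ is small. We put $k=|z|^{1/2}$ and $\vartheta=\Re z/|z|$, and we write $\psi=\psi^+$, normalized by $\psi_0=1$. For a real $b'\ne0$ let $\kappa$ be the solution near $0$ of
\[
2\cosh\kappa-2=\zeta(z+ib'),\qquad\Re\kappa>0 .
\]
Then $\kappa=(ib'z)^{1/2}(1+O(k^2))$. Since $|\arg\zeta(z+ib')|\le\pi-\vartheta$, we also have $\Re\kappa\ge c_0k\vartheta$.

\begin{lemma}\label{Lint}
For every configuration of charges, $|\nabla\psi_x|\le Ck\vartheta^{-1}|\psi_x|$. The sequence $p_x=\psi_xe^{-\kappa x}$ satisfies
\begin{gather}
|p_x|+k^{-1}|\nabla p_x|+k^{-2}|\Delta p_{x+1}|\le C\vartheta^{-3}e^{-c_0k\vartheta x},\qquad x\ge0,\label{pbound}\\
\psi_1-e^{-\kappa}=-i\zeta\sum_{x\ge1}(B_x-b')p_x .\label{wronsk}
\end{gather}
\end{lemma}

\begin{proof}
Let $S=\sum_{x\ge0}|\nabla\psi_x|^2$. By \eqref{flux}, $S\Re\eta\le P_0^+\le|\eta||\nabla\psi_0|$, so $S\le C|\nabla\psi_0|/\vartheta$. Moreover $|\psi_x|\le1+(xS)^{1/2}$ and $|\Delta\psi_x|\le Ck^2|\psi_x|$. Comparing $\nabla\psi_0$ with the average of $\nabla\psi_x$ over $0\le x<\lceil1/k\rceil$, we get
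\[
|\nabla\psi_0|\le Ck+C(kS)^{1/2}.
\]
Thus $|\nabla\psi_0|\le Ck/\vartheta$, and the first claim follows by translation. It also follows that $S\le Ck/\vartheta^2$ and $|\psi_x|\le C\vartheta^{-1}(1+kx)^{1/2}$. These bounds imply \eqref{pbound}.

The difference of $(\psi_{x+1}-e^{-\kappa}\psi_x)e^{-\kappa x}$ between $x$ and $x-1$ equals $i\zeta(B_x-b')p_x$. Summing over $x\ge1$ gives \eqref{wronsk}.
\end{proof}

The ratio $\psi_0/\psi_1=\zeta(\eta+Y_1^++z+iB_1)$ is a product of two numbers with positive real part. So the complex Lyapunov exponent
\[
\Lambda(z)=\E\log(\psi_0/\psi_1)
\]
is analytic, and $|\operatorname{Im}\Lambda|\le\pi$. By stationarity and \eqref{flux},
\begin{equation}\label{kotani}
2\Re\Lambda=\E\log\frac{P_0^+}{P_1^+}\ge\E\Big(1-\frac{P_1^+}{P_0^+}\Big)\ge\E\lambda_0^+ .
\end{equation}
Also $\Re\Lambda=\lim_nn^{-1}\E\log|\psi_0/\psi_n|\le C$, because the recursion for $(\psi_x,\psi_{x+1})$ and its inverse have bounded coefficients. So $\Lambda$ is bounded. By Fatou's lemma, $\E\lambda_0^+\le2\Re\Lambda$ also holds at $z=i\omega$ for almost every small $\omega$.

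\section{Proof of Theorem \ref{T1}}

Complex conjugation changes $B$ into $-B$ and preserves $c$, so we may assume $\bar B>0$. By Section 6.2, \eqref{A} holds with $\alpha=5/3$. We verify \eqref{B} with $\ell=1$. The hypotheses are invariant under reflection, so it suffices to treat the sign $+$. Put
\[
\e=N^{-2/3},\qquad\omega=\e\theta,\qquad\mathsf a(\theta)=\gamma\bar B^{1/2}|\theta|^{3/2}.
\]

\subsection{A sum rule}

\begin{lemma}\label{Lsum}
Let $J=[1/A,A]$ and $\varpi(\theta)=(\theta-1/A)^8(A-\theta)^8$. Then
\[
\limsup_N\int_J\varpi(\theta)\,N\,\E\lambda_0^+\,d\theta\le\int_J\varpi(\theta)\,\mathsf a(\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
We use the notation of Section 6.3 with $b'=\bar B$. Inserting \eqref{cob} into \eqref{wronsk} and summing by parts gives
\[
\psi_1-e^{-\kappa}=i\zeta\Big(\phi_0+\sum_{x\ge0}\phi_x\nabla p_x\Big).
\]
By \eqref{pbound}, the last sum has $L^2$ norm at most $C\vartheta^{-4}\|\phi_0\|_{L^2}$. For fixed $\vartheta$ it tends to $0$ in $L^2$ as $k\to0$. To see this, use the mean ergodic theorem to approximate $\phi_x$ in $L^2$ by $\chi_{x+1}-\chi_x$, with $\chi_x$ stationary and square integrable. For such a sequence, a second summation by parts and \eqref{pbound} give the bound $Ck\vartheta^{-4}\|\chi_0\|_{L^2}$.

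Thus $q=e^\kappa\psi_1-1$ satisfies
\[
|q|\le Ck/\vartheta,\qquad\|q\|_{L^2}\le Ck^2\vartheta^{-4},
\]
and $q=iz\phi_0+o(k^2)$ in $L^2$ for fixed $\vartheta$.

Take the expectation of $\psi_1/\psi_0+\psi_{-1}/\psi_0=2+\zeta(z+iB_0)$. By stationarity we obtain the exact identity
\[
(1-e^{-2\kappa})\,\E q=\E\frac{q^2}{1+q}.
\]
When $k/\vartheta$ is small, it follows that
\[
\Lambda-\kappa=-\E\log(1+q)=-\frac{\E q^2}{2\kappa}+O(\vartheta^{-1}\E|q|^2).
\]
Hence $|\Lambda-\kappa|\le Ck^3\vartheta^{-8}$. When $k/\vartheta$ is not small the same bound holds, because $\Lambda$ and $\kappa$ are bounded.

Put $F_N(z)=N(\Lambda-\kappa)(\e z)$. We have shown that $|F_N|\le C\vartheta^{-8}$ on bounded sets, and that for $\Re z>0$
\[
F_N(z)\longrightarrow F_\infty(z)=\frac{z^2\,\E\phi_0^2}{2(i\bar Bz)^{1/2}} .
\]
Each $F_N$ is bounded and analytic on the part of the right half-plane near $iJ$ that we now use. By Cauchy's theorem, the integral of $\varpi(-iz)F_N(z)$ over the segment $iJ$ equals its integral over the other two sides of the isosceles right triangle in $\{\Re z\ge0\}$ with hypotenuse $iJ$. On these sides $|\varpi(-iz)|\le C\vartheta^8$. Dominated convergence and Cauchy's theorem for $F_\infty$ give
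\[
\int_J\varpi(\theta)F_N(i\theta)\,d\theta\longrightarrow\int_J\varpi(\theta)F_\infty(i\theta)\,d\theta .
\]
The right side is purely imaginary.

Finally, for $z=i\omega$ with $\omega>0$ we have $4\sinh^2(\kappa/2)=-\omega(\omega+\bar B)/(1+i\gamma\omega)$. This gives $2N\Re\kappa\to\mathsf a(\theta)$ uniformly on $J$. The lemma now follows from \eqref{kotani}.
\end{proof}

\subsection{The limit of the jump rates}
Put $k=(\bar B|\omega|)^{1/2}$ and $U_x=kY_x^+/\bar B$. Then
\begin{equation}\label{lamG}
N\lambda_x^+=(1+o(1))\,\mathsf a(\theta)\,G(U_x),\qquad G(U)=\frac{|U|^2}{\Re U}.
\end{equation}
We extend $G$ to a lower semicontinuous function on the closed right half of the Riemann sphere, by setting $G(0)=0$ and $G=\infty$ on the rest of the boundary.

In the coordinates $(\psi,kI/\bar B)$, the step from $x-1$ to $x$ in \eqref{ladder} is the matrix
\[
1-ik\begin{pmatrix}0&\operatorname{sgn}\theta\\B_x/\bar B&0\end{pmatrix}+O(k^2).
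\]
By the ergodic theorem, applied on blocks of length $\delta/k$ with $\delta$ small, the product of $\lfloor u/k\rfloor$ consecutive steps converges almost surely to
\begin{equation}\label{flow}
\exp\Big\{-iu\begin{pmatrix}0&\operatorname{sgn}\theta\\1&0\end{pmatrix}\Big\}.
\end{equation}
Choose $\theta$ at random in $J$ or in $-J$, independently of $B$. The sequence $U_x$ is stationary. Therefore every limit point $\nu$ of the law of $U_0$ on the sphere is invariant under the M\"obius maps \eqref{flow}.

\emph{Negative frequencies.} Here \eqref{flow} is a hyperbolic flow with fixed points $\pm i$, so $\nu$ is supported on $\{\pm i\}$. By \eqref{lamG}, $N\lambda_0^+\to\infty$ in probability. For each $M$ and $n=\lfloor sN/2\rfloor$, stationarity then gives $\sum_{0\le j<n}\min(\lambda_j^+,M/N)\to sM/2$ in $L^1$. So $T(0,n)\to0$ in probability by \eqref{Tprod}. By \eqref{window}, $\int_{-J}\E\,\Xi_N\,d\theta\to0$.

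\emph{Positive frequencies.} Let $\theta$ have a density proportional to $\varpi\mathsf a$ on $J$. Lemma \ref{Lsum} and \eqref{lamG} give $\int G\,d\nu\le1$. For $u=\pi/2$ the map \eqref{flow} is $U\mapsto1/U$, and so
\[
\int\big(G(U)+G(1/U)\big)d\nu\le2 .
\]
The integrand is infinite on the boundary, and inside it equals $2+|U-1|^2/\Re U$. Hence $\nu=\delta_1$.

It follows that $N\lambda_0^+\to\mathsf a(\theta)$ in probability. By Lemma \ref{Lsum} and Scheff\'e's lemma, the convergence also holds in $L^1$. Since $A$ is arbitrary, we may replace the density of $\theta$ by Lebesgue measure on any compact interval of $(0,\infty)$. By reflection, the same statements hold for $Y^-$ and $\lambda^-$.

Consequently $T(1,1)\to1/4$ in measure, and $\sum_{1\le j\le tN}|\lambda_j^+-\mathsf a(\theta)/N|\to0$ in $L^1$. By \eqref{Tprod} and \eqref{gT},
\[
\Xi_N(\theta)=N\lambda_1^-T(1,1)\Big(\prod_{1\le j\le sN}(1-\lambda_j^+)-\prod_{1\le j\le tN}(1-\lambda_j^+)\Big).
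\]
This converges to $\frac14\int_s^t\mathsf a(\theta)^2e^{-\mathsf a(\theta)y}dy$ in $L^1$, jointly in $B$ and $\theta\in J$. Letting $A\to\infty$ and using \eqref{window}, we obtain \eqref{B} with
\[
c_*=\frac1{8\pi\gamma}\int_0^\infty\mathsf a(\theta)^2e^{-\mathsf a(\theta)}d\theta=\frac{\Gamma(8/3)}{12\pi}\,\bar B^{-1/3}\gamma^{-5/3}.
\]
Theorem \ref{T4}(b) now gives $D=\frac13\bar B^{-1/3}\gamma^{-2/3}$. \qed

\section{Proof of Theorem \ref{T2}}

We may assume $\bar B>0$. Choose integers $L_j$, $j\ge1$, with $L_{j+1}\ge4L_j$ and $\min(L_j,a_{L_j})\ge(j+1)^3$. Let $(H_y)_{y\in\Z}$ be i.i.d. The variable $H_y$ equals $L_j$ with probability $\pi_j=\delta j^2L_j^{-3}$ and equals $0$ otherwise, where $\delta>0$ is small. Put
\[
\phi_x=2\bar B\sup_y(H_y-|x-y|)_+,\qquad B_x=\bar B+\phi_x-\phi_{x-1}.
\]
Then $\E\phi_0\le C\sum_j\pi_jL_j^2<\infty$. The charges take values in $[-\bar B,3\bar B]$, have mean $\bar B$, and are ergodic as a factor of an i.i.d.\ sequence. For $n<L_{m+1}$,
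\[
V_n=\E(\phi_n-\phi_0)^2\le C\sum_j\pi_jL_j\min(n,L_j)^2\le C\delta(m+1)^3 .
\]
So $V_n\le\min(a_n,n)$ for all $n$ if $\delta$ is small. In particular \eqref{A} and \eqref{window} hold with $\alpha=5/3$.

Take $N=N_j=\lfloor L_j^3/j\rfloor$, $\e=N^{-2/3}$ and $n=\lfloor sN/2\rfloor$. Then $N\pi_j\to\infty$ and $\e^{1/2}L_j\to\infty$. With probability tending to one, there is a first site $y\in[n/3,2n/3]$ with $H_y=L_j$. The probability that some other $y'$ has $H_{y'}\ge L_j$ and $|y'-y|\le H_{y'}+L_j$ is at most $C\sum_{i\ge j}\pi_iL_i$, which tends to $0$. If there is no such $y'$, then $B=3\bar B$ on $(y-L_j/2,y]$ and $B=-\bar B$ on $(y,y+L_j/2]$.

Let $x$ be the midpoint, rounded to an integer, of one of these two intervals, and let $b'$ be the charge on that interval. Apply Lemma \ref{Lint} and its reflection at $x$. The sum in \eqref{wronsk} starts at a distance of order $L_j$, and so
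\[
H_j(z):=\e^{1/2}\Y_x(\e z)\longrightarrow2(ib'/z)^{1/2}
\]
locally uniformly on $\{\Re z>0\}$, and uniformly in the remaining charges.

Let $J$ be a compact interval on which $b'\theta<0$. The limit function is purely imaginary at $z=i\theta$ for $\theta$ near $J$. Let $J_t$ be the $t$-neighborhood of $J$. Integrating \eqref{poisson} over $J_t$ gives
\[
\int_J\Re H_j(i\theta)\,d\theta\le2\int_{J_t}\Re H_j(t+i\theta)\,d\theta .
\]
Letting $j\to\infty$ and then $t\to0$, we see that the left side tends to $0$. The same is true for $1/H_j$. By \eqref{Tprod},
\[
4T(0,n)\le4T(x,x)\le\frac{\Re H_j}{|H_j|}\le\frac12\Big(\Re H_j+\Re\frac1{H_j}\Big).
\]
The two values of $b'$ cover both signs of $\theta$. So $\int_J\E T(0,n)\,d\theta\to0$ for every compact interval $J$ that does not contain $0$. By \eqref{window} and $\E c(0,y)=\E c(0,-y)$, condition \eqref{B} holds along $N_j$ with $\ell=1$ and $c_*=0$. Theorem \ref{T4}(b) completes the proof. \qed

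\section{Proof of Theorem \ref{T3}}

Part (ii) is contained in Theorem \ref{T1}.

\subsection{Proof of (i)}
Let $z=i\omega$ with $|\omega|$ small, and let $k=|\omega|^{1/2}$. In the coordinates $(\psi,kI)$, the step from $x-1$ to $x$ in \eqref{ladder} is $M(\sigma_x)\in SL_2(\C)$, where
\[
M(\sigma)=1-ik\begin{pmatrix}0&\operatorname{sgn}\omega\\b(\sigma)&0\end{pmatrix}+O(k^2).
\]
Put $M_m=M(\sigma_m)\cdots M(\sigma_1)$ and $M_0=1$.

\begin{lemma}\label{Lgap}
For small $|\omega|$ and every $n$ there is $m\le n$ with $\E\|M_m\|^{-2}\le Ce^{-c_0|\omega|n}$.
\end{lemma}

\begin{proof}
On the real space $L^2(\mu\otimes d\xi)$, where $d\xi$ is Lebesgue measure on $\C^2$, define
\[
\mathcal GF(\sigma,\xi)=\int\Pi(\sigma,d\sigma')F(\sigma',M(\sigma')\xi).
\]
The matrices preserve $d\xi$. So $\mathcal G$ is a contraction, and
\[
\langle F,(1-\mathcal G)F\rangle=\frac12\E\int|F(\sigma_1,M(\sigma_1)\xi)-F(\sigma_0,\xi)|^2d\xi .
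\]
We claim that this is at least $c_0k^2\|F\|^2$ for small $k$.

Suppose not. Then it is $o(k^2)$ along a sequence with $k\to0$, $\|F\|=1$ and $\operatorname{sgn}\omega$ fixed. Let $\nu_\sigma$ be the image of $F(\sigma,\xi)^2d\xi$ on the projective line $\mathbb{CP}^1$. Passing to a subsequence, we may assume that $\int\nu_\sigma\,\mu(d\sigma)$ converges to a probability measure $\nu$.

For a smooth function $h$ on $\mathbb{CP}^1$, the Schwarz inequality gives
\[
\E|\nu_{\sigma_1}(h\circ M(\sigma_1)^{-1})-\nu_{\sigma_0}(h)|=o(k).
\]
We have $h\circ M(\sigma)^{-1}=h+k(\mathsf X_1h+b(\sigma)\mathsf X_2h)+O(k^2)$, where $\mathsf X_1$ and $\mathsf X_2$ generate an upper and a lower triangular unipotent flow. Hence, in $L^1$,
\begin{equation}\label{almost}
\nu_{\sigma_1}(h)-\nu_{\sigma_0}(h)=-k\,\nu_{\sigma_1}(\mathsf X_1h+B_1\mathsf X_2h)+o(k).
\end{equation}
Condition \eqref{doeblin} implies $\E|f(\sigma_0)-\mu(f)|\le C\,\E|f(\sigma_1)-f(\sigma_0)|$ for all integrable $f$. So $\nu_{\sigma_0}(h)$ is within $C_hk$ of its mean in $L^1$. In particular $\nu_{\sigma_0}(h)\to\nu(h)$ in $L^1$ for every smooth $h$.

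Sum \eqref{almost} over $n$ steps, divide by $k$ and let $k\to0$. We find
\[
\E\big|n\,\nu(\mathsf X_1h)+(B_1+\dots+B_n)\,\nu(\mathsf X_2h)\big|\le2C_h\quad\text{for all }n.
\]
The central limit theorem of Section 3.1 forces $\nu(\mathsf X_2h)=0$, and then $\nu(\mathsf X_1h)=0$. Thus $\nu$ is invariant under both flows. But the only invariant probability measure of a unipotent flow is the Dirac mass at its fixed point, and the two fixed points differ. This proves the claim.

It follows that $\|e^{t(\mathcal G-1)}\|\le e^{-c_0k^2t}$. Let $F$ be the indicator function of $\{|\xi|\le1\}$. Then $\langle F,\mathcal G^mF\rangle\ge c_0\E\|M_m\|^{-2}$, by the singular value decomposition of $M_m$. Therefore
\[
\sum_me^{-t}\frac{t^m}{m!}\,\E\|M_m\|^{-2}\le Ce^{-c_0k^2t}.
\]
For $t=n/2$ the Poisson weights with $m\le n$ have total mass at least $1/2$, and the lemma follows.
\end{proof}

We now convert this into a bound on $T$. Put $\Psi_x^\pm=(\psi_x^\pm,I_x^\pm)$. The two solutions form a basis, so
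\[
k\|M_m\|\le\frac{|\Psi_m^+||\Psi_0^-|+|\Psi_m^-||\Psi_0^+|}{|W|}.
\]
We have $P_x^+\ge\rho(|I_x^+|^2+|I_{x+1}^+|^2)$ and $P_x^-\ge\rho(|I_{x-1}^-|^2+|I_{x-2}^-|^2)$. With \eqref{ladder}, these give
\[
|\Psi_x^\pm|^2\le C\omega^{-2}|\omega+B_{x\pm1}|^{-2}P_x^\pm .
\]
Moreover $T(0,m)\,P_m^-P_0^+/|W|^2=T(0,0)T(m,m)\le1$. Altogether,
\[
T(0,m)\le C|\omega|^{-5}\,\|M_m\|^{-2}\max_{j\in\{\pm1,\,m\pm1\}}|\omega+B_j|^{-4}.
\]
Take $m$ from Lemma \ref{Lgap}. Use $T(0,n)\le T(0,m)^{1/16}$ and H\"older's inequality to get
\[
\E T(0,n)\le C|\omega|^{-1}G(\omega)e^{-c_0|\omega|n},\qquad G(\omega)=1+\E|\omega+B_0|^{-1/2}.
\]
The function $G$ is locally integrable. With $L=|\omega|^{-6/5}$, \eqref{mass} gives
\begin{equation}\label{long}
\E\sum_{y>L}y^2g_\omega(0,y)\le C\sum_{n\ge L/2}\E T(0,n)\le CG(\omega).
\end{equation}

It remains to bound the jumps shorter than $L$. Put $Z^-=1/Y_0^-$, $Z^+=1/(Y_0^++z+iB_0)$ and $H=1/(Z^-+Z^+)$. These are positive functions of $z$. At $z=i\omega$, \eqref{gT} gives
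\[
\sum_{y\ge0}g_\omega(-1,y)\le\lambda_0^-T(0,0)=\frac{\rho\Re Z^+}{|Z^-+Z^+|^2}\le\rho\Re H .
\]
For small real $z>0$ we have $\Re H\le1/\Re Z^-=\lambda_0^-/\zeta$. By \eqref{kotani} and Lemma \ref{Lint}, applied to the reflected charges, $\E\lambda_0^-\le Cz^{1/2}$. So $\E\Re H(z)\le Cz^{-1/2}$, and \eqref{poisson} yields
\[
\int_{|\omega|\le z}\E\sum_{y>0}g_\omega(0,y)\,d\omega\le Cz^{5/2}.
\]
Since $5/2>12/5$, a dyadic decomposition shows that $L^2\,\E\sum_{y>0}g_\omega(0,y)$ is integrable near $\omega=0$. Together with \eqref{long}, Lemma \ref{Lhigh} and \eqref{planch}, this proves $\E\sum_yy^2c(0,y)<\infty$. Theorem \ref{T4}(a) applies. \qed

\subsection{Proof of (iii)}
Now $B_x=\phi_x-\phi_{x-1}$, with $\phi_x=\phi(\sigma_x)$ bounded and centered. By Section 6.2, \eqref{A} holds with $\alpha=3/2$. We verify \eqref{B} with $\ell=\lfloor N^{2/3}\rfloor$. Put
\[
\omega=\theta N^{-1/2},\qquad\mathsf v=\E\phi_0^2,\qquad\mathsf c=(1+\mathsf v)^{1/2},\qquad\mathsf a=\gamma(1+2\mathsf v)/\mathsf c .
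\]

\emph{Step 1: wave amplitudes.} For a solution of \eqref{ladder} with $z=i\omega$, define $A_x=(A_1,A_2)$ by
\[
\psi_x=\mathsf c^{-1/2}(A_1+A_2),\qquad I_x+i\phi_x\psi_x=\mathsf c^{1/2}(A_1-A_2).
\]
Then $\Re(\bar\psi_xI_x)=\mathsf q(A_x)$, where $\mathsf q(A)=|A_1|^2-|A_2|^2$. Moreover
\begin{equation}\label{IA}
I_x=\mathsf c^{-1/2}\big((\mathsf c-i\phi_x)A_1-(\mathsf c+i\phi_x)A_2\big),\qquad W=2(A_1^+A_2^--A_2^+A_1^-).
\end{equation}
Let $\mathsf Z=\operatorname{diag}(1,-1)$. Substitution in \eqref{ladder} gives
\[
A_{x+1}=\big(1-i\omega(d_x\mathsf Z+\mathsf N(\sigma_x))+\omega^2\mathsf G(\sigma_x)+O(\omega^3)\big)A_x .
\]
Here $\mathsf G$ is bounded, and
\[
d_x=\frac{\mathsf c^2+1+\phi_x^2}{2\mathsf c},\qquad\mathsf N=\begin{pmatrix}0&\mathsf n\\-\bar{\mathsf n}&0\end{pmatrix},\qquad\mathsf n=\frac{\phi^2-\mathsf v}{2\mathsf c}-i\phi .
\]
Note that $\E d_0=\mathsf c$ and $\mu(\mathsf n)=0$.

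Define phases by $\Theta_{x+1}=\Theta_x+\omega d_x$, with $\Theta_0$ uniform modulo $2\pi$ and independent of the chain. Then every $\Theta_x$ is uniform and independent of the chain. When several frequencies are considered, we take independent initial phases. Let $\hat{\mathsf N}$ be the bounded solution of $\hat{\mathsf N}-\Pi\hat{\mathsf N}=\mathsf N$ built from $\hat{\mathsf n}$, and put
\[
\hat A_x=e^{i\Theta_x\mathsf Z}(1-i\omega\hat{\mathsf N}(\sigma_x))A_x .
\]
Then, with a bounded function $\mathsf G'$,
\begin{equation}\label{hatA}
\hat A_{x+1}=\Big(1+\omega\begin{pmatrix}0&\mathsf m_x\\\bar{\mathsf m}_x&0\end{pmatrix}+\omega^2e^{i\Theta_x\mathsf Z}\mathsf G'(\sigma_x,\sigma_{x+1})e^{-i\Theta_x\mathsf Z}+O(\omega^3)\Big)\hat A_x ,
\end{equation}
where $\mathsf m_x=-ie^{2i\Theta_x}(\hat{\mathsf n}(\sigma_{x+1})-\Pi\hat{\mathsf n}(\sigma_x))$ is a bounded martingale difference.

\emph{Step 2: diffusion approximation.} Let $F$ be bounded, let $\theta'\ne0$, and let $N^{1/2}\ll n\le CN$. Then
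\begin{equation}\label{osc}
\frac1n\sum_{0\le x<n}F(\sigma_x,\sigma_{x+1})\exp\Big(i\theta'N^{-1/2}\sum_{0\le j<x}d_j\Big)\longrightarrow0\quad\text{in }L^1 .
\end{equation}
Indeed, the ergodic theorem on blocks of fixed large length lets us replace $F$ by $d_x\E F/\mathsf c$. The sum then telescopes, up to an error $O(nN^{-1/2})$, and is $O(N^{1/2})$.

Fix non-zero $\theta_1,\theta_2$ with $\theta_1^2\ne\theta_2^2$, and let $\Theta^1,\Theta^2$ be the corresponding phases. By \eqref{osc}, all terms that carry a factor $e^{2i\Theta^j}$, $e^{4i\Theta^j}$ or $e^{2i(\Theta^1\pm\Theta^2)}$ average to zero. We apply the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. It shows that the sums $N^{-1/2}\sum\mathsf m_x$ for the two frequencies converge to \emph{independent} rotation invariant complex Brownian motions, with a common variance that may be zero. The second order term in \eqref{hatA} averages to $\theta^2\mathsf G_0$, where $\mathsf G_0$ is the diagonal part of $\E\mathsf G'$.

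The process that drives \eqref{hatA} is thus a martingale with bounded second moments plus a process of bounded total variation, uniformly in $N$ on bounded intervals, and it converges in law to a continuous limit. Under these conditions, the solutions of a linear equation converge to the solution of the limiting It\^o equation \cite[Theorem 5.4]{KP}. Starting at $x=-LN$ with $L$ arbitrary, we conclude that the matrices $\hat A_0\mapsto\hat A_{\lfloor uN\rfloor}$ converge in law, locally uniformly in $u\in\R$. The limit is the two-sided flow
\begin{equation}\label{limflow}
d\mathbf M=\Big\{\theta\begin{pmatrix}0&d\mathsf w\\d\bar{\mathsf w}&0\end{pmatrix}+\theta^2\mathsf G_0\,du\Big\}\mathbf M,\qquad\mathbf M(0)=1,
\end{equation}
where $\mathsf w$ is the Brownian motion above. This flow has stationary increments and determinant one. In law it is the flow for $\theta=1$ evaluated at $\theta^2u$. The flows for $\theta_1$ and $\theta_2$ are independent.

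By \eqref{IA} and \eqref{osc}, on intervals of length $\gg N^{1/2}$ we may replace $N\rho|I_x|^2$ by $\mathsf a\theta^2|\hat A_x|^2$ on average. The identity $\mathsf q(A_x)-\mathsf q(A_{x+1})=\rho|I_x|^2$ therefore becomes
\begin{equation}\label{limflux}
\mathsf q(\mathbf M(u)A)=\mathsf q(A)-\mathsf a\theta^2\int_0^u|\mathbf M(u')A|^2du',\qquad A\in\C^2 .
\end{equation}

\emph{Step 3: the limit of $\Xi_N$.} We have $\mathsf q(A_x^+)>0$ and $\mathsf q(A_x^-)<0$ for all $x$. Normalize $\hat A_0^\pm$ to be unit vectors. Along any subsequence on which everything converges jointly in law, their limits are multiples of vectors $(1,r^+)$ and $(r^-,1)$ such that
\[
A^+(u)=\mathbf M(u)(1,r^+),\qquad A^-(u)=\mathbf M(u)(r^-,1)
\]
satisfy $\pm\mathsf q(A^\pm(u))\ge0$ for all $u$. By \eqref{limflux}, $|r^\pm|<1$, and $A^\pm$ is square integrable at $\pm\infty$.

These properties determine $r^\pm$ from $\mathbf M$. Indeed, two different values of $r^+$ would make $\mathbf M(u)(0,1)$ square integrable on $[0,\infty)$, whereas $\mathsf q(\mathbf M(u)(0,1))\le-1$ there. The argument for $r^-$ is the same. By \eqref{planch} and \eqref{IA}, $\Xi_N(\theta)$ thus converges in law to
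\[
\Xi(\theta)=\int_s^tg_\infty(0,u)\,du,\qquad g_\infty(u,u')=\frac{\mathsf a^2\theta^4|A^-(u)|^2|A^+(u')|^2}{4|1-r^+r^-|^2}.
\]
For two frequencies with $\theta_1^2\ne\theta_2^2$ the convergence is joint and the limits are independent. All this holds for almost every choice of the frequencies.

\emph{Step 4: averaging over frequencies.} Consider the sum
\[
\sum_{0\le x<N}\ \sum_{sN<y-x\le tN}g_\omega(x,y).
\]
By \eqref{gT}, applied to intervals of length at most $sN$, it is bounded by a constant $C_s$. It has the same mean as $\Xi_N(\theta)$. It converges in law to $\int_0^1\int_{u+s}^{u+t}g_\infty(u,u')\,du'du$, which has the same mean as $\Xi(\theta)$ by the stationarity of \eqref{limflow}. Hence $\E\,\Xi_N(\theta)\to\E\,\Xi(\theta)$ boundedly.

Let $J$ be a compact interval that does not contain $0$. By the independence in Step 3, for each $M$,
\[
\int_J\min(\Xi_N,M)\,d\theta\longrightarrow\int_J\E\min(\Xi,M)\,d\theta\quad\text{in }L^2 .
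\]
By the convergence of the means, $\int_J\E(\Xi_N-M)_+\,d\theta$ converges to $\int_J\E(\Xi-M)_+\,d\theta$, which is small for large $M$. With \eqref{window}, we obtain $\int_\R\Xi_N\,d\theta\to\int_\R\E\,\Xi\,d\theta<\infty$ in $L^1$.

Let $S(u)$ be the value of $\E g_\infty(0,u)$ for $\theta=1$. By scaling, $\E\,\Xi(\theta)=\int_s^t\theta^4S(\theta^2u)\,du$. This gives \eqref{B} for the sign $+$, with
\[
c_*=\frac1{2\pi\gamma}\int_0^\infty u^{3/2}S(u)\,du\in(0,\infty).
\]
The sign $-$ is treated in the same way, with $A^+$ and $A^-$ exchanged. It gives the same constant, because $\E c(0,y)=\E c(0,-y)$. So Theorem \ref{T4}(b) applies.

For periodic charges we may take the chain $\sigma_x$ to be deterministic, and then $\mathsf m_x=0$. In that case $\mathbf M$ is diagonal and $r^\pm=0$, and \eqref{limflux} gives $S(u)=\mathsf a^2e^{-\mathsf au}/4$. Hence $c_*=\Gamma(5/2)/(8\pi\gamma\sqrt{\mathsf a})$ and $D=(8\mathsf a)^{-1/2}$, which is the stated formula. \qed

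\end{document}
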